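\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gym}{g_{\rm YM}}

\title{\bf Canonical operators meet coherent states\\ in $\cN=4$ super Yang--Mills}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the canonical half-BPS operators $\cO_K^m$ of $\cN=4$ super Yang--Mills theory with gauge group $SU(N)$. Brown, Galvagno, Grassi, Iossa and Wen conjectured that at large charge these operators source a scalar profile whose non-zero eigenvalues are the $K$-th roots of unity. We derive this profile from the definition of the operators for all $3\le K\le N$, and go beyond the leading order. The saddle is selected by a sharp inequality for power sums of complex numbers, which we prove. We then show that $\cO_K^m$ approaches a coherent state of fixed charge, with infidelity $c_{N,K}\,m^{2-K}$ and an explicit coefficient $c_{N,K}$. This determines the two-point function through relative order $m^{2-K}$. It also gives the perturbative integrated Heavy-Heavy-Light-Light (HHLL) correlator, at any value of the large-charge 't Hooft coupling, up to an error $O(m^{-K/2})$. For $K=N$ we compute both observables exactly at every rank and charge.
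\end{abstract}

\section{Introduction}

Conformal field theories often become tractable in sectors of large global charge, where a heavy operator can be traded for a classical solution \cite{HORW,MPRS}. In superconformal theories with a moduli space, this solution lies on the Coulomb branch. At rank one there is a single chiral primary for each allowed charge, and its two-point function is known to all orders in the inverse charge \cite{HM,HMORW,GKT}. For $SU(2)$ $\cN=4$ super Yang--Mills (SYM), the same picture gives HHLL correlators \cite{CKW} in the large-charge 't Hooft limit introduced in \cite{BRR}.

At higher rank many operators share the same charge, and one has to find out which vacuum a given operator selects. The spacetime dependence of HHLL correlators is universal, but their color factors depend on the heavy operator \cite{BGW}. Operators with particularly simple color factors were named canonical in \cite{BGW}, and the $SU(3)$ case was analyzed with matrix models in \cite{GI}.

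The work closest to ours is \cite{BGGIW}. There canonical operators $\cO_K^m$ were defined for any $SU(N)$ by a Gram--Schmidt procedure, and a classical profile built from roots of unity was conjectured. The conjecture was tested by explicit computations at low rank, combined with extrapolation in the charge. It has since served as an input for energy correlators \cite{GJW,GITZ}. Other recent exact results at large charge concern maximal-trace and symmetric Schur operators \cite{ADT,BDGW,FGK}. To our knowledge, neither a derivation of the profile at general rank nor its corrections have appeared.

There is a known class of half-BPS states that sit at a prescribed point of the moduli space by construction, namely the gauge-averaged coherent states of \cite{BW} (see also \cite{Holguin}). Canonical operators are not of this type when $K<N$. Their definition only confines them to a projective variety of dimension $N-K$, and the difficulty is to locate them on it. We proceed as follows:
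\begin{itemize}
\item[-] we rewrite the Gram--Schmidt procedure as a minimal-norm extension problem for free fermions;
\item[-] we prove that the roots of unity are the only global maximum of the resulting weight on the variety;
\item[-] we compute the distance between the canonical operator and the coherent state at this maximum;
\item[-] we evaluate the correlators in the coherent state and bound the error.
\end{itemize}

\subsection*{Outline and main results}

Throughout, $3\le K\le N$ are fixed and
\be
n=N-K\,,\qquad \Delta=mK\,,\qquad \alpha=\frac K2(2N-K-1)\,,\qquad D=\Delta+\alpha\,.
\ee
The large-charge 't Hooft limit is $m\to\infty$ at fixed $\lambda=m\gym^2/16\pi^2$. We write
\be
\Omega=(\omega,\omega^2,\dots,\omega^K,0,\dots,0)\in\mathbb C^N\,,\qquad \omega=e^{2\pi i/K}\,,
\ee
and use the same symbol for the corresponding diagonal matrix.

Section \ref{sec:def} contains the definitions. In section \ref{sec:saddle} we prove the following bound on the power sums $p_k=\sum_i z_i^k$ of a vector $z\in\mathbb C^N$:
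\be\label{eq:ineq}
p_2=\dots=p_{K-1}=0\qquad\Longrightarrow\qquad |p_K|\le K^{1-K/2}\,|z|^K\,.
\ee
Equality holds only if $z$ is a permutation of a multiple of $\Omega$. We deduce that the squared overlap of the normalized canonical operator with the normalized coherent state $\int d\mathsf u\,(\Tr\overline\Omega\,\mathsf uZ\mathsf u^\dagger)^\Delta$ is
\be\label{eq:fid}
1-c_{N,K}\,m^{2-K}+O(m^{1-K})\,.
\ee
The coefficient $c_{N,K}$ is the finite sum \eqref{eq:cNK}. It is positive for $K<N$, while for $K=N$ the two states coincide.

In section \ref{sec:2pt} we obtain the coefficient of the two-point function,
\be\label{eq:2pt}
\cN_m=2^{-\Delta}K^{2m+K-1-D}\,\frac{G(n+1)}{G(N+1)}\,\Gamma(D+1)\times
\begin{cases}
1+c_{N,K}\,m^{2-K}+O(m^{1-K})\,, & K<N\,,\\[2pt]
N/S_m\,, & K=N\,.
\end{cases}
\ee
Here $G$ is the Barnes function. The second line is exact, with
\be\label{eq:Sm}
S_m=\sum_{\sigma\in \mathfrak S_N}\sgn(\sigma)\,\rho_\sigma^{D}\,,\qquad \rho_\sigma=\frac1N\sum_{j=1}^N\omega^{\,j-\sigma(j)}\,.
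\ee
This proves the exponent $\alpha$ proposed in \cite{BGGIW} and fixes the prefactor, which was known only in examples. It also shows that the Gamma function familiar from rank one survives for $K<N$ until precisely the order $m^{2-K}$.

In section \ref{sec:3pt} we show that scalar fields contracted with two canonical operators can be replaced, up to $O(1/m)$, by the conjectured profile
\be\label{eq:profile}
\Phi^{\rm cl}_I(x)=\frac{2\sqrt\lambda}{\sqrt{d_{12}}}\left(e^{i\theta}\,\Omega\,\frac{(Y_1)_I}{(x-x_1)^2}+e^{-i\theta}\,\overline\Omega\,\frac{(Y_2)_I}{(x-x_2)^2}\right),\qquad d_{ij}=\frac{Y_i\cdot Y_j}{x_{ij}^2}\,,
\ee
averaged over $\theta$.

Section \ref{sec:4pt} treats the integrated HHLL correlator $\cG_{m,K}$. We express it through Laguerre polynomials in \eqref{eq:Glag}, with an error $O(m^{-K/2})$, and exactly for $K=N$ in \eqref{eq:Wexact}. The first two terms of its expansion are
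\be\label{eq:Gexp}
\cG_{m,K}=\cG^{(0)}(\lambda)+\frac1m\,\cG^{(1)}(\lambda)+O\big(m^{-\min(2,K/2)}\big)\,,
\ee
where $\cG^{(0)}$ is the prediction of \cite{BGGIW} and $\cG^{(1)}$ is given in \eqref{eq:G1}. Section \ref{sec:conc} concludes. Two technical steps and a comparison with the data of \cite{BGGIW} are collected in the appendices.

The field theory input consists of the non-renormalization of half-BPS two- and three-point functions \cite{BBP} and the localization formula for integrated correlators \cite{Pestun,BCPW}. As in \cite{BGGIW}, we work in the zero-instanton sector. The unintegrated four-point function at the end of section \ref{sec:4pt} relies in addition on the diagrammatic result of \cite{BGW}.

\section{Canonical operators and free fermions}\label{sec:def}

We normalize the scalars and the single-trace primaries by
\be\label{eq:prop}
\langle(\Phi_I)^i{}_j(x)(\Phi_J)^k{}_l(0)\rangle=\frac{\gym^2\,\delta_{IJ}}{4\pi^2x^2}\Big(\delta^i_l\delta^k_j-\frac1N\delta^i_j\delta^k_l\Big)\,,\qquad
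T_p=\frac{\Tr(Y\cdot\Phi)^p}{(2\gym^2)^{p/2}}\,,
\ee
with $Y$ a null vector. With this choice the two- and three-point coefficients equal the matrix model values in section 5 of \cite{BGGIW}.

The Gram--Schmidt ordering of \cite{BGGIW} gives
\be
\cO_K^m=(T_K)^m+\sum_{\bf p}c_{\bf p}\,T_{\bf p}\,.
\ee
The sum runs over the products $T_{\bf p}$ of $T_2,\dots,T_N$ that have dimension $\Delta$ and contain at least one factor $T_j$ with $j<K$. The real coefficients $c_{\bf p}$ are fixed by requiring that $\cO_K^m$ be orthogonal to each of these products. The two-point function is
\be
\langle\cO_K^m(x_1,Y_1)\,\cO_K^m(x_2,Y_2)\rangle=\cN_m\Big(\frac{d_{12}}{4\pi^2}\Big)^{\Delta}\,.
\ee

Half-BPS operators are states of $N$ free fermions \cite{CJR,Ber}. We regard $\cO_K^m$ as a polynomial $O(z)$ in the eigenvalues of a traceless complex matrix $Z$, by replacing $T_k$ with $p_k$. Thus $z\in\mathfrak h=\{z\in\mathbb C^N:p_1=0\}$. Let $\langle P,P'\rangle=\int_{\mathfrak h}\overline PP'e^{-|z|^2}$ be the Fock product, normalized by $\|1\|=1$, and let $V_N$ be the Vandermonde determinant. Reducing the Wick contractions to eigenvalues \cite{Gin} gives
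\be\label{eq:ferm}
\cN_m=2^{-\Delta}\,\frac{\|\psi\|^2}{\|V_N\|^2}\,,\qquad \psi=V_N\,O\,,\qquad \|V_N\|^2=G(N+2)\,.
\ee
The polynomial $\psi$ is antisymmetric and homogeneous of degree $E=\Delta+\binom N2$.

Let $J$ be the ideal generated by $p_2,\dots,p_{K-1}$ in the ring of all polynomials on $\mathfrak h$. Antisymmetrizing an element of $J$ gives $V_N$ times a combination of the same generators with symmetric coefficients. The definition of $\cO_K^m$ is therefore equivalent to
\be\label{eq:char}
\psi-V_N\,p_K^m\in J\,,\qquad \psi\perp J\,.
\ee

Denote by $\PP$ the projective space of $\mathfrak h$, of dimension $r=N-2$, and by $X\subset\PP$ the zero locus of $J$. A non-zero vector with $p_1=\dots=p_{K-1}=0$ has at least $K$ distinct non-zero entries. Otherwise the multiplicities of these entries would solve a non-singular homogeneous Vandermonde system. The Jacobian of $p_1,\dots,p_{K-1}$ thus has full rank, and $X$ is smooth of dimension $n$. A complete intersection that is generically reduced is reduced \cite[Theorem 18.15]{Eis}, so $J$ contains every homogeneous polynomial of positive degree that vanishes on $X$.

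Hence \eqref{eq:char} says that $\psi$ is the polynomial of degree $E$ and least norm that agrees with $V_Np_K^m$ on $X$.

\section{The semiclassical saddle}\label{sec:saddle}

At large $m$, the function $|V_Np_K^m|/|z|^E$ on $X$ is concentrated where $|p_K|/|z|^K$ is largest. We first find these points and then expand around them. The letters $C,c$ denote positive constants that depend only on $N$ and $K$.

\subsection{A sharp bound on power sums}\label{sec:ineq}

We now prove \eqref{eq:ineq}. We may assume $p_K\ne0$ and $|z|^2=K$, and must show that $|p_K|\le K$. In this subsection $Z={\rm diag}(z)$, and $z^j$ is the vector with entries $z_i^j$. We use both the Hermitian product $\langle a,b\rangle=\sum_i\bar a_ib_i$ and the bilinear product $(a,b)=\sum_ia_ib_i$.

\paragraph{Step 1: an orthonormal chain.}
We construct orthonormal vectors $f_1,\dots,f_{K-1}$ such that
\be\label{eq:chain}
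f_1=\frac z{\sqrt K}\,,\qquad f_{K-j}=\bar f_j\,,\qquad |p_K|^2\le K^2\prod_{j=1}^{K-2}\beta_j\,,\qquad \beta_j:=|\langle f_{j+1},Zf_j\rangle|^2\,.
\ee
The second property implies $\beta_j=|(f_{K-1-j},Zf_j)|^2$, so that $\beta_{K-1-j}=\beta_j$.

The matrix $(z^i,z^j)=p_{i+j}$, with $1\le i,j<K$, vanishes for $i+j<K$ and equals $p_K$ for $i+j=K$. Hence $z,\dots,z^{K-1}$ are linearly independent. Let $k=\lfloor K/2\rfloor$, and orthonormalize $z,\dots,z^k$ in this order to get $e_1,\dots,e_k$. With $b_j=\langle e_{j+1},Ze_j\rangle>0$ we have
\be
z^k=\sqrt K\,B\,e_k+(\text{lower powers of }z)\,,\qquad B=b_1\cdots b_{k-1}\,,
\ee
and $(e_i,e_j)=0$ for $i+j<K$. The vectors $f_j=e_j$ and $f_{K-j}=\bar e_j$, with $j<K/2$, are therefore orthonormal.

If $K=2k+1$ the chain is complete. In this case $p_K=(z^k,Zz^k)=KB^2(e_k,Ze_k)$ and $\prod_j\beta_j=B^4|(e_k,Ze_k)|^2$, so \eqref{eq:chain} holds with equality.

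If $K=2k$ we still need a real middle vector, and $p_K=KB^2(e_k,e_k)$. Choose a phase so that $e^{i\phi}e_k=a+ib$, with $a,b$ real, orthogonal and $|a|\ge|b|$. Then $|(e_k,e_k)|=|a|^2-|b|^2$. Set $f_k=a/|a|$. It is orthogonal to the other $f_j$, because $e_k$ and $\bar e_k$ are. Moreover
\be
\beta_{k-1}=b_{k-1}^2|a|^2\ge b_{k-1}^2\,|(e_k,e_k)|\,.
\ee
Thus $\prod_j\beta_j=(\beta_1\cdots\beta_{k-1})^2\ge B^4|(e_k,e_k)|^2$, which is \eqref{eq:chain}.

\paragraph{Step 2: closing the chain.}
The vector $h=Z^\dagger f_1$ has real entries $|z_i|^2/\sqrt K$. If it is not in the span of the chain, add one more orthonormal vector $f_0$ so that it is. Define
\be
\mu_i=\sum_j|(f_j)_i|^2\,,\qquad \Sigma=\sum_i\mu_i|z_i|^2\,,\qquad s_j=|Zf_j|^2-|\langle f_1,Zf_j\rangle|^2\ge0\,,
\ee
where $j$ includes $0$ if present. The $\mu_i$ are the diagonal entries of an orthogonal projector of rank at most $K$, so $0\le\mu_i\le1$ and $\sum_i\mu_i\le K$. Since $\langle f_1,Zf_j\rangle=\langle h,f_j\rangle$, we have $\sum_js_j=\Sigma-|h|^2$.

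Since $h$ is real and $|Z\bar f|=|Zf|$, we also have $s_{K-j}=s_j$ for $1\le j<K$. For $1\le j\le K-2$, Bessel's inequality gives $s_j\ge\beta_j$. By symmetry, $s_{j+1}=s_{K-1-j}\ge\beta_j$ as well. Let $\beta_{j_0}$ be the largest of the $\beta_j$. Using the first bound for $j\le j_0$ and the second for $j\ge j_0$, we get
\be\label{eq:step2}
\Sigma-|h|^2\ \ge\ \beta_{j_0}+\sum_{j=1}^{K-2}\beta_j\ \ge\ (K-1)\Big(\prod_{j=1}^{K-2}\beta_j\Big)^{1/(K-2)}\,.
\ee

\paragraph{Step 3: conclusion.}
We have $\Sigma\le K$, and by the Cauchy--Schwarz inequality
\be\label{eq:CS}
\Sigma^2\le\sum_i\mu_i^2\,\sum_i|z_i|^4\le K^2|h|^2\,.
\ee
The function $\Sigma-\Sigma^2/K^2$ is strictly increasing on $[0,K]$. Hence $\Sigma-|h|^2\le K-1$. Now \eqref{eq:step2} gives $\prod_j\beta_j\le1$, and \eqref{eq:chain} gives $|p_K|\le K$.

Equality requires $\Sigma=K$ and equality throughout \eqref{eq:CS}. Then exactly $K$ of the $\mu_i$ equal $1$, the others vanish, and $|z_i|^2=\mu_i$. Since $|p_K|=K$, a common phase turns the non-zero entries into $K$-th roots of unity. For these $p_1=\overline{p_{K-1}}=0$. All non-trivial Fourier coefficients of their multiplicities therefore vanish, and each root occurs once. This completes the proof.

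\subsection{The coherent state}\label{sec:coh}

Write $z=(z_1,\dots,z_K,w_1,\dots,w_n)$ and introduce
\be\label{eq:chi0}
\ell=\frac1K\sum_{j=1}^K\omega^{-j}z_j\,,\qquad U=\frac{V_N(z)}{V_n(w)}\,,\qquad \chi_0=K^m\,U(\Omega)\,V_n(w)\,\ell^{D}\,,
\ee
with $V_0=V_1=1$. The polynomial $U$ has degree $\alpha$, so $\chi_0$ has degree $E$. Note that $\ell(\Omega)=1$ and $|U(\Omega)|^2=K^K$.

For $1\le k<K$ we have $p_k(\partial)\chi_0=0$. Indeed $\sum_j\omega^{-jk}=0$, and $p_k(\partial_w)V_n$ vanishes because it is antisymmetric and of lower degree than $V_n$. The case $k=1$ says that $\chi_0$ is translation invariant, so its Fock products can be computed on $\mathbb C^N$ or on $\mathfrak h$ with the same result. The other cases say that $\chi_0\perp J$.

The stabilizer of $[\Omega]\in\PP$ in the permutation group is $H=\mathbb Z_K\times \mathfrak S_n$. Since $\omega^D=\omega^\alpha=(-1)^{K-1}$, the state $\chi_0$ transforms under $H$ with the sign of the permutation. We can thus define the antisymmetric state
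\be
\chi=\sum_{\sigma\in \mathfrak S_N/H}\sgn(\sigma)\,\sigma\chi_0\,,\qquad \chi\perp J\,.
\ee

For any homogeneous polynomial $P$ of degree $D$, replacing the variables in $\overline{\chi_0}$ by derivatives gives
\be\label{eq:repro}
\langle\chi_0,V_n(w)P\rangle=K^{m-D}\,D!\;G(n+2)\,\overline{U(\Omega)}\,P(\Omega)\,.
\ee
Taking the product with $\chi$ therefore evaluates a gauge-invariant operator at $\Omega$, up to a constant. This identifies $\chi/V_N$ with a multiple of $\int d\mathsf u\,(\Tr\overline\Omega\,\mathsf uZ\mathsf u^\dagger)^\Delta$, the component of charge $\Delta$ of the coherent state of \cite{BW}.

Because $O(\Omega)=K^m$, equation \eqref{eq:repro} gives $\langle\chi_0,\psi\rangle=\|\chi_0\|^2$. Summing over cosets,
\be\label{eq:Z}
\langle\chi,\psi\rangle=\cZ_m:=\frac{N!}{K\,n!}\,\|\chi_0\|^2=N!\;G(n+1)\,K^{2m+K-1-D}\,D!\,.
\ee

We represent points of $\PP$ by unit vectors and use the distance $\cos\dist(z,z')=|z\cdot\bar z'|$. Let $\varrho$ be the distance to the finite orbit of $[\Omega]$ under permutations. On unit vectors,
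\be\label{eq:decay}
|\chi_0(z)|\le C\,K^{m-\Delta/2}\cos^D\dist(z,\Omega)\,.
\ee
Different terms of $\chi$ are thus peaked at different points, and their overlaps are exponentially small. In the affine chart $z=\Omega+\xi$, $\xi\perp\Omega$, the density of $|\chi_0|^2$ is proportional to $|V_n(w)|^2(1+|\xi|^2/K)^{-E-r-1}$. Rescaling $\xi$ by $m^{-1/2}$, we obtain
\be\label{eq:chinorm}
\|\chi\|^2=\cZ_m\big(1+O(e^{-cm})\big)\,,\qquad \|\varrho^k\chi\|^2=\cZ_m\,O(m^{-k})\,,\quad k=1,2\,.
\ee

When $K=N$, the variety $X$ is just the orbit of $[\Omega]$. An antisymmetric homogeneous polynomial that vanishes at $\Omega$ then lies in $J$. Since $\psi$ and $\chi$ are non-zero and orthogonal to $J$, they are proportional. Using $\langle\chi_0,\sigma\chi_0\rangle=\|\chi_0\|^2\rho_\sigma^D$, with $\sigma\ell=\frac1N\sum_j\omega^{-\sigma(j)}z_j$, we find
\be\label{eq:KN}
\|\chi\|^2=\cZ_m\,\frac{S_m}N\,,\qquad \psi=\frac N{S_m}\,\chi\qquad\quad(K=N)\,.
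\ee

\subsection{Fluctuations around the saddle}\label{sec:fluct}

Let $K<N$. We know $\psi$ only on $X$, so we need to recover its norm from its values there. Define
\be
\|P\|_X^2=E!\,E^n\int_X|P|^2\,d\mu_X\,,
\ee
where $d\mu_X$ is the Fubini--Study volume, normalized in appendix \ref{app:res}. We show there that, uniformly over homogeneous $P\perp J$ of degree $E$,
\be\label{eq:res}
\|P\|^2=\|P\|_X^2\big(1+O(1/E)\big)\,,\qquad \|\varrho P\|^2\le C\big(\|\varrho P\|_X^2+\|P\|_X^2/E\big)\,.
\ee
The first estimate is a case of the semiclassical Ohsawa--Takegoshi theorem of Finski \cite{Fin1,Fin2}. We apply \eqref{eq:res} to $\chi$ and to $\psi-\chi$.

On $X$ we have $\psi=V_Np_K^m$. Consider the part of $X$ outside a fixed neighborhood of the orbit of $[\Omega]$. By \eqref{eq:ineq}, its equality case and compactness, $|\psi|\le CK^{m-\Delta/2}e^{-cm}$ there. By \eqref{eq:decay} the same holds for $\chi$. It is therefore enough to compare $\psi$ with $\chi_0$ near $[\Omega]$.

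In the chart $\ell=1$, the linearized constraints fix all Fourier modes of $(z_1,\dots,z_K)$ in terms of $w$. So $w$ is a local coordinate on $X$, and
\be
z_j=\omega^j-\frac{p_1(w)}K+\xi_j'\,,\qquad \sum_j\xi'_j=\sum_j\omega^{-j}\xi'_j=0\,,\qquad \xi'=O(|w|^2)\,.
\ee
It follows that
\be
|z|^2=K+Q(w)+O(|w|^4)\,,\qquad Q(w)=|w|^2+\frac{|p_1(w)|^2}K\,.
\ee
On a small ball in $w$, the measure $|\chi_0|^2d\mu_X$ is then proportional to
\be\label{eq:meas}
|V_n(w)|^2\exp\big(-mQ(w)+O(|w|^2+m|w|^4)\big)\,d^{2n}w\,.
\ee

The map $z_j\mapsto\omega z_{j-1}$, $w\mapsto\omega w$ fixes $\Omega$ and preserves $X$, $\ell$, $p_K$ and $U$. Hence the Taylor series of $p_K$ and $U$ in $w$ contain only degrees divisible by $K$. This is the origin of the power $m^{2-K}$. Writing $p_K/K=1+q(w)+O(|w|^{2K})$, with $q$ homogeneous of degree $K$, we get
\be
\frac\psi{\chi_0}-1=\frac U{U(\Omega)}\Big(\frac{p_K}K\Big)^m-1=m\,q+q'+R\,.
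\ee
Here $q'$ is homogeneous of degree $K$ and independent of $m$. The remainder is holomorphic and obeys $|R|\le Cm^2|w|^{2K}e^{Cm|w|^K}$.

We integrate the squared modulus of this expression against the normalized measure \eqref{eq:meas}. Since $K\ge3$, the Gaussian dominates all other exponentials on a small enough ball, and $|w|\sim m^{-1/2}$. For the weight $|V_n|^2e^{-mQ}$, phase averaging makes $R$ orthogonal to $mq+q'$, and $|R|^2$ contributes $O(m^{4-2K})=O(m^{1-K})$. The term $q'$ and the correction to the weight change the result by a relative amount $O(1/m)$. An extra factor $\varrho^2=O(|w|^2)$ costs one more power of $1/m$. With \eqref{eq:res} and \eqref{eq:chinorm}, we conclude that
\be\label{eq:delta}
\|\psi-\chi\|^2=\cZ_m\big(c_{N,K}\,m^{2-K}+O(m^{1-K})\big)\,,\qquad \|\varrho\,(\psi-\chi)\|^2=\cZ_m\,O(m^{1-K})\,,
\ee
where
\be\label{eq:cint}
c_{N,K}=\frac{\int d^{2n}w\,|V_n|^2e^{-Q}\,|q|^2}{\int d^{2n}w\,|V_n|^2e^{-Q}}\,.
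\ee
We compute $q$ and this integral in appendix \ref{app:c}. By \eqref{eq:KN}, the estimates \eqref{eq:delta} also hold for $K=N$, with $c_{N,N}=0$.

We next compare expectation values. Let $\cA$ be a permutation-invariant $C^2$ function on $\PP$, and set $\langle\cA\rangle_P=\int\cA\,|P|^2e^{-|z|^2}/\|P\|^2$. The cyclic map above has no eigenvalue $1$ on $\Omega^\perp$, so $d\cA=0$ at $[\Omega]$. Thus $\cA'=\cA-\cA(\Omega)$ obeys $|\cA'|\le C\|\cA\|_{C^2}\,\varrho^2$, and
\be
\Big|\int\cA'\big(|\psi|^2-|\chi|^2\big)e^{-|z|^2}\Big|\le C\|\cA\|_{C^2}\Big(2\|\varrho^2\chi\|\,\|\psi-\chi\|+\|\varrho(\psi-\chi)\|^2\Big)\,.
\ee
The bracket is $\cZ_m\,O(m^{-K/2})$. By \eqref{eq:Z} and \eqref{eq:chinorm},
\be\label{eq:pyth}
\|\psi\|^2=2\cZ_m-\|\chi\|^2+\|\psi-\chi\|^2=\cZ_m\big(1+c_{N,K}\,m^{2-K}+O(m^{1-K})\big)\,.
\ee
The change of normalization therefore affects $\langle\cA'\rangle$, which is itself $O(1/m)$, only at order $m^{1-K}$. Dropping the exponentially small cross terms in $\chi$, we arrive at
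\be\label{eq:compare}
\langle\cA\rangle_\psi=\langle\cA\rangle_{\chi_0}+\|\cA\|_{C^2}\,O(m^{-K/2})=\cA(\Omega)+\|\cA\|_{C^2}\,O(1/m)\,.
\ee

\section{Correlation functions}

\subsection{Two-point functions}\label{sec:2pt}

Equations \eqref{eq:Z}, \eqref{eq:chinorm} and \eqref{eq:pyth} give the overlap \eqref{eq:fid}. Inserting \eqref{eq:pyth} in \eqref{eq:ferm} gives the first line of \eqref{eq:2pt}, and inserting \eqref{eq:KN} gives the second.

The constant $A(N,K)$ and the function $f_N(m)$ defined in section 5.1 of \cite{BGGIW} are therefore
\be\label{eq:Af}
A(N,K)=K^{K-1-\alpha}\;\alpha!\;\frac{G(N-K+1)}{G(N+1)}\,,\qquad f_N(m)=A(N,N)\,\frac N{S_m}\,.
\ee
Cyclic shifts contribute $N$ to $S_m$, and every other permutation has $|\rho_\sigma|<1$. So for $K=N$ the Gamma function is corrected only by exponentially small terms, at every rank.

For $K<N$, a departure from the Gamma function at order $1/m$ was reported in \cite{BGGIW}, on the basis of examples with $K=3$. Equation \eqref{eq:2pt} shows that this order is special to $K=3$. For larger $K$ the first $K-3$ corrections vanish.

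\subsection{Three-point functions and the classical profile}\label{sec:3pt}

Let $F[\Phi]$ be an $SU(N)$-invariant polynomial in the scalars and their derivatives, at any number of points distinct from $x_1$ and $x_2$. We take its coefficients to be independent of $m$, and denote by $:\!F\!:$ the polynomial without self-contractions. We claim that, with the free propagator \eqref{eq:prop} and at fixed $\lambda$,
\be\label{eq:F}
\frac{\langle\cO_K^m(x_1,Y_1)\,\cO_K^m(x_2,Y_2):\!F[\Phi]\!:\rangle}{\langle\cO_K^m(x_1,Y_1)\,\cO_K^m(x_2,Y_2)\rangle}=\int_0^{2\pi}\frac{d\theta}{2\pi}\,F[\Phi^{\rm cl}]+O(1/m)\,.
\ee

By Wick's theorem, the left-hand side is a normal-ordered expectation value in the state $O(Z)$ of a traceless matrix oscillator, with the substitution
\be
\Phi_I(x)\to\frac{\gym}{2\pi\sqrt{d_{12}}}\left(\frac{(Y_1)_I}{(x-x_1)^2}\,A+\frac{(Y_2)_I}{(x-x_2)^2}\,A^\dagger\right).
\ee
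Only terms with equal numbers of $A$ and $A^\dagger$ survive, and the $\theta$ integral imposes the same condition. Since $\gym\sqrt m/2\pi=2\sqrt\lambda$, it suffices to show that
\be\label{eq:word}
\langle:\!W(A,A^\dagger)\!:\rangle=m^k\,W(\Omega,\overline\Omega)+O(m^{k-1})
\ee
for every invariant polynomial $W$ of bidegree $(k,k)$.

Passing to anti-normal order changes $W$ by invariant terms of lower degree. The expectation value then becomes the average of $W(Z^\dagger,Z)$ with weight $|O(Z)|^2e^{-\Tr ZZ^\dagger}$. In the Schur decomposition of $Z$, the strictly upper triangular entries are Gaussian and independent of the eigenvalues \cite{Gin}. Integrating them out leaves the average of $W(\bar z,z)$, plus terms of bidegree $(j,j)$ with $j<k$, against $|\psi|^2e^{-|z|^2}$.

For a term of bidegree $(j,j)$, the radial integral gives the Pochhammer symbol $(E+r+1)_j=\Delta^j(1+O(1/m))$. The lower terms are thus $O(m^{k-1})$. To the top term we apply \eqref{eq:compare} with $\cA=W(\bar z,z)/|z|^{2k}$, and obtain $m^kW(\overline\Omega,\Omega)+O(m^{k-1})$. A permutation exchanges $\Omega$ and $\overline\Omega$, so this proves \eqref{eq:word} and \eqref{eq:F}.

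In particular, take $F$ to be a product $T_{\bf p}=\prod_aT_{k_a}$ of dimension $|{\bf p}|$ at $(x_3,Y_3)$. The normalized three-point function is $\mathfrak C_{mm\bf p}\,(d_{13}d_{23}/4\pi^2d_{12})^{|{\bf p}|/2}$, with
\be\label{eq:3pt}
\mathfrak C_{mm\bf p}=\Big(\frac m2\Big)^{|{\bf p}|/2}\left[\int_0^{2\pi}\frac{d\theta}{2\pi}\prod_a\Tr\big(e^{i\theta}\Omega+e^{-i\theta}\overline\Omega\big)^{k_a}+O(1/m)\right].
\ee
This is the formula conjectured in \cite{BGGIW}, now for all $N$, $K$ and ${\bf p}$.

\subsection{Four-point functions}\label{sec:4pt}

\subsubsection{The integrated correlator}

We consider $\langle\cO_K^m\cO_K^mT_2T_2\rangle$, integrated with the supersymmetric measure of \cite{BCPW} and normalized as in \cite{BGGIW}. Localization expresses it through the second mass derivative of the one-loop determinant of the $\cN=2^*$ theory,
\be
\partial_\mu^2Z_{\text{1-loop}}\Big|_{\mu=0}=2\int_0^\infty\frac{t\,dt}{\sinh^2t}\sum_{i\ne j}\Big(1-e^{i\sqrt{2y}\,(a_i-a_j)}\Big)\,,\qquad y=\frac{4\lambda t^2}m\,.
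\ee
This is to be averaged in the Hermitian matrix model with weight $O(a)^2e^{-\Tr a^2}$. The connected correlator is obtained by subtracting the average without the heavy operators.

The condition $\psi\perp J$ makes $\psi$ harmonic. Hence $\psi(a)e^{-\sum_ia_i^2/2}$ is, up to a constant, the position-space wavefunction of the Fock state $\psi$, with $\hat a_i=(z_i+\partial_i)/\sqrt2$. We therefore have
\be\label{eq:Gdef}
\cG_{m,K}=2\int_0^\infty\frac{t\,dt}{\sinh^2t}\,\big[\cV_N(y)-\cW_\psi(y)\big]\,,\qquad
\cW_P(y)=\sum_{i\ne j}\frac{\langle P,e^{i\sqrt{2y}\,(\hat a_i-\hat a_j)}P\rangle}{\|P\|^2}\,.
\ee
The vacuum term $\cV_N=\cW_{V_N}$ is known in terms of Laguerre polynomials (see e.g.\ \cite{DGW}):
\be\label{eq:vac}
\begin{aligned}
\cV_N(y)&=e^{-y}\sum_{i,j=0}^{N-1}\Big[L_i(y)L_j(y)-(-1)^{i-j}L_i^{j-i}(y)L_j^{i-j}(y)\Big]\\
&=N(N-1)-N(N^2-1)\,y+O(y^2)\,.
\end{aligned}
\ee

For unit vectors $u,u'$ and a real vector $v$, normal ordering the exponential gives
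\be\label{eq:lag}
\frac1{D!}\big\langle(\bar u\cdot z)^D,\,e^{i\sqrt{2y}\,v\cdot\hat a}\,(\bar u'\cdot z)^D\big\rangle=e^{-y|v|^2/2}\,\rho^DL_D\Big(\frac{y\,(u\cdot v)(\bar u'\cdot v)}\rho\Big)\,,\qquad\rho=u\cdot\bar u'\,.
\ee
The right-hand side is understood as a polynomial in $\rho$. For $K=N$, equations \eqref{eq:KN} and \eqref{eq:lag} give the exact result
\be\label{eq:Wexact}
\cW_\psi(y)=\frac{e^{-y}}{S_m}\sum_{\sigma\in \mathfrak S_N}\sgn(\sigma)\,\rho_\sigma^D\sum_{i\ne j}L_D\left(\frac{y\,(\omega^i-\omega^j)(\omega^{-\sigma(i)}-\omega^{-\sigma(j)})}{N\rho_\sigma}\right).
\ee

For general $K$ we use $\chi_0$, which is a product state. The first $K$ variables carry a single oscillator at level $D$. The last $n$ are in the fermionic ground state, where $\sum_j\langle e^{i\sqrt{2y}\,\hat a_j}\rangle=e^{-y/2}L^1_{n-1}(y)$ \cite{DG}. Splitting the pairs $(i,j)$ accordingly,
\be\label{eq:W0}
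\cW_{\chi_0}(y)=e^{-y}\bigg[\sum_{i\ne j\le K}L_D\Big(\frac{y\,|\omega^i-\omega^j|^2}K\Big)+2K\,L_D\Big(\frac yK\Big)L^1_{n-1}(y)\bigg]+\cV_n(y)\,,
\ee
with $L^1_{-1}=\cV_0=0$. We claim that, uniformly for $\lambda$ in any bounded subset of $[0,\infty)$,
\be\label{eq:Glag}
\cG_{m,K}=2\int_0^\infty\frac{t\,dt}{\sinh^2t}\,\big[\cV_N(y)-\cW_{\chi_0}(y)\big]+O(m^{-K/2})\,.
\ee

To prove it, we write the exponential in \eqref{eq:Gdef} in anti-normal order and integrate over the overall phase and radius of $z$. For $P$ of degree $E$ this gives $\cW_P=e^y\,[N(N-1)+\langle\cA_y\rangle_P]$, where on unit vectors
\be
\cA_y(z)=\sum_{i\ne j}\int_0^\infty\frac{R^{E+r}e^{-R}\,dR}{(E+r)!}\,\Big[J_0\big(2\sqrt{yR}\,|z_i-z_j|\big)-1\Big]\,.
\ee
The $C^2$ norm of $J_0(s|z_i-z_j|)-1$ is at most $Cs^2$, so $\|\cA_y\|_{C^2}\le Cmy=4C\lambda t^2$. For $y\le1$, equation \eqref{eq:compare} then gives
\be
|\cW_\psi-\cW_{\chi_0}|\le C\lambda t^2\,m^{-K/2}\,.
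\ee
For $y>1$, each $\cW_P$ is a sum of fewer than $N^2$ expectation values of unitary operators. The difference is thus at most $2N^2\le2N^2(4\lambda t^2/m)^K$. Both bounds are integrable against $t/\sinh^2t$, which proves \eqref{eq:Glag}. No expansion in $\lambda$ was used, so the result holds beyond the radius of convergence of the weak coupling series.

\subsubsection{The next-to-leading order}

Let $s$ label the $2\alpha$ ordered pairs $i\ne j$ with $\min(i,j)\le K$, and let $M_s=\sqrt\lambda\,|\Omega_i-\Omega_j|$. These are the masses of the fluctuations around \eqref{eq:profile}. Each $L_D$ in \eqref{eq:W0} has argument $x=4t^2M_s^2/\Delta$. We expand the representation
\be
e^{-x}L_D(x)=\frac1{D!}\int_0^\infty dR\;R^De^{-R}J_0(2\sqrt{Rx})
\ee
around $R=\Delta$. The weight has mean and variance $D+1$, and with Bessel's equation we find
\be
L_D(x)=J_0(4tM_s)-\frac1\Delta\Big[(2\alpha+1)\,tM_s\,J_1(4tM_s)-2t^2M_s^2\,J_0(4tM_s)\Big]+O(m^{-2})\,.
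\ee
All derivatives of $J_0(2\sqrt u)$ are bounded for $u\ge0$. For $y\le1$ the remainder is therefore bounded by $m^{-2}$ times a polynomial in $\lambda t^2$ without constant term. The region $y>1$ is negligible as before.

Using \eqref{eq:vac} and $L^1_{n-1}(y)=n\,[1-(n-1)y/2+O(y^2)]$, we obtain \eqref{eq:Gexp} with
\be\label{eq:G0}
\cG^{(0)}=2\int_0^\infty\frac{t\,dt}{\sinh^2t}\sum_s\big[1-J_0(4tM_s)\big]
\ee
and
\be\label{eq:G1}
\begin{aligned}
\cG^{(1)}=2\int_0^\infty\frac{t\,dt}{\sinh^2t}\bigg\{&\sum_s\Big[\frac{2\alpha+1}K\,tM_s\,J_1(4tM_s)+\Big(4\kappa_s\lambda-\frac{2M_s^2}K\Big)t^2J_0(4tM_s)\Big]\\
&-4\lambda t^2\,\big(N^3-N-n^3+n\big)\bigg\}\,.
\end{aligned}
\ee
Here $\kappa_s=1$ for the $K(K-1)$ pairs with $i,j\le K$, and $\kappa_s=(n+1)/2$ for the remaining $2Kn$ pairs. As a check, the term of order $\lambda$ in \eqref{eq:G1} cancels because $\sum_sM_s^2=2KN\lambda$. This is required, since the one-loop correlator is exactly proportional to $\Delta$.

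\subsubsection{The unintegrated correlator}

For a general heavy half-BPS operator, the leading large-charge term of the reduced correlator was found in \cite{BGW}. In the conventions of section 5.3.1 of \cite{BGGIW}, this term and its integral are
\be\label{eq:BGW}
\mathcal T=\sum_{k\ge1}d_k\frac{(-\lambda)^k}u\sum_{l=0}^kP^{(l)}P^{(k-l)}\,,\qquad
\cG=-4\sum_{k\ge1}d_k(-\lambda)^k\,\frac{(2k+1)!}{k!^2}\,\zeta(2k+1)\,.
\ee
Here $P^{(l)}(u,v)$ are the ladder integrals \cite{UD}, $u,v$ are the conformal cross-ratios, and $d_k$ are color factors.

The coefficient of $\lambda^k$ in \eqref{eq:Gdef} is $-2(2k+1)\zeta(2k+1)(-2/m)^k\sum_{i,j}\langle(\hat a_i-\hat a_j)^{2k}\rangle$, minus its vacuum value. Its limit follows from \eqref{eq:word}, and comparison with \eqref{eq:BGW} gives $d_k\lambda^k=\frac12\sum_sM_s^{2k}$. Given \eqref{eq:BGW}, we conclude that at every loop order and for all $3\le K\le N$,
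\be
\mathcal T_{m,K}\ \longrightarrow\ \frac1{2u}\sum_s\bigg[\Big(\sum_{l\ge0}(-M_s^2)^lP^{(l)}(u,v)\Big)^2-1\bigg]\,.
\ee
This is the four-point function predicted in \cite{BGGIW}.

\section{Conclusion and outlook}\label{sec:conc}

We have derived the roots-of-unity profile from the Gram--Schmidt definition of canonical operators. Orthogonality confines the state to the variety $p_2=\dots=p_{K-1}=0$, and the bound \eqref{eq:ineq} selects a single vacuum on it. The unbroken $\mathbb Z_K$ symmetry then forces the state to be unusually close to a coherent state, which is why the corrections can be computed in closed form. Several questions remain open.
\begin{itemize}
\item[-] The correction $c_{N,K}m^{2-K}$ is the average of the squared modulus of a degree-$K$ invariant of the unbroken $U(N-K)$ block. An effective field theory derivation in the spirit of \cite{HMORW} would be valuable.
\item[-] We have not treated the other Gram--Schmidt operators, in particular those with several large trace numbers.
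\item[-] At fixed $\gym$ instantons must be included. The exact formula \eqref{eq:Wexact} provides the perturbative data for such an analysis.
\item[-] Equation \eqref{eq:G1} is an integral constraint on the $1/m$ correction to the unintegrated correlator, which we have not computed.
\end{itemize}

\appendix

\section{Restriction to the variety}\label{app:res}

Here we prove \eqref{eq:res}. Around any point of $X$, choose unitary coordinates in which that point is $(1,0,0)$ and $X$ is a graph $(1,\eta,\varphi(\eta))$. Here $\eta\in\mathbb C^n$, $|\eta|<\epsilon$, and $\varphi=O(|\eta|^2)$ is holomorphic. We normalize the volume by
\be
d\mu_X=\pi^{-n}\big(1+O(|\eta|^2)\big)\,d^{2n}\eta\,.
\ee
By compactness, $\epsilon$ and all constants can be chosen uniformly. With the analogous volume on $\PP$, the Fock norm is $\|P\|^2=(E+r)!\int_\PP|P|^2$.

On polynomials of degree $E$, define
\be
(\mathsf TP)(z)=E^n\int_X(z\cdot\bar x)^E\,P(x)\,d\mu_X(x)\,,\qquad |x|=1\,.
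\ee
The reproducing property gives $\langle P',\mathsf TP\rangle=E!\,E^n\int_X\overline{P'}P\,d\mu_X$. Thus $\mathsf T$ is self-adjoint and non-negative, and its kernel is the degree-$E$ part of $J$. In particular it preserves $J^\perp$.

Take $z=(1,0,0)\in X$ and set $\nu=1+|\eta|^2+|\varphi|^2$. The graph contributes $E^n\int P(1,\eta,\varphi)\,\nu^{-E}d\mu_X$ to $\mathsf TP(z)$. The mean value property of holomorphic functions gives
\be
\frac{E^n}{\pi^n}\int_{|\eta|<\epsilon}P(1,\eta,\varphi(\eta))\,e^{-E|\eta|^2}d^{2n}\eta=P(z)\big(1+O(e^{-cE})\big)\,.
\ee
To compare the two integrals, note that $|P(1,\eta,\varphi)|=\nu^{E/2}|P(x)|$ and $\log\nu=|\eta|^2+O(|\eta|^4)$. For small $\epsilon$,
\be
\nu^{E/2}\Big|\nu^{-E}\big(1+O(|\eta|^2)\big)-e^{-E|\eta|^2}\Big|\le C\big(|\eta|^2+E|\eta|^4\big)e^{-E|\eta|^2/3}\le\frac CE\,e^{-E|\eta|^2/4}\,.
\ee
On the rest of $X$ we use $|z\cdot\bar x|^E\le e^{-E\dist(z,x)^2/2}$. Altogether, for unit $z\in X$,
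\be\label{eq:point}
|\mathsf TP(z)-P(z)|\le\frac CE\Big(|P(z)|+\int_Xk_E(z,x)\,|P(x)|\,d\mu_X\Big)\,,\qquad k_E=E^ne^{-cE\dist(z,x)^2}\,.
\ee

The integral of $k_E$ over either argument in $X$ is bounded. The Schur test therefore gives $\|\mathsf TP-P\|_X\le C\|P\|_X/E$. Applying this to the eigenvectors of $\mathsf T$ in $J^\perp$ shows that all its eigenvalues there are $1+O(1/E)$. Since $\langle P,\mathsf TP\rangle=\|P\|_X^2$, the first estimate in \eqref{eq:res} follows. We also obtain $\|P-\mathsf TP\|\le C\|P\|/E$ for $P\perp J$.

For the second estimate, let $z\in\PP$ be arbitrary. The triangle inequality $\varrho(z)\le\varrho(x)+\dist(z,x)$ gives
\be
\varrho(z)\,|\mathsf TP(z)|\le C\int_Xk_E(z,x)\,\big(\varrho(x)+E^{-1/2}\big)\,|P(x)|\,d\mu_X\,.
\ee
The integral of $k_E$ over $x\in X$ is $O(1)$, and its integral over $z\in\PP$ is $O(E^{n-r})$. The Schur test now gives $\|\varrho\,\mathsf TP\|^2\le C(\|\varrho P\|_X^2+\|P\|_X^2/E)$. Since $\varrho$ is bounded, replacing $\mathsf TP$ by $P$ adds only $O(\|P\|_X^2/E^2)$. This proves \eqref{eq:res}.

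\section{The coefficient $c_{N,K}$}\label{app:c}

We first determine $q$. Put $\gamma=p_K/K$. On $X$, Newton's identities give $\prod_{i=1}^N(1-z_it)=1-\gamma t^K+O(t^{K+1})$. Dividing by $\prod_a(1-w_at)$, we see that $z_1,\dots,z_K$ are the solutions of
\be
\Pi(x):=\sum_{k=0}^Kh_k(w)\,x^{K-k}=\gamma\,,
\ee
where $h_k$ are the complete symmetric polynomials.

For small $w$, the function $\upsilon=\Pi(x)^{1/K}$ has an inverse $x=\upsilon+\sum_{k\ge1}b_k\upsilon^{1-k}$ that converges for $|\upsilon|>1/2$. The coefficient $b_k$ is homogeneous of degree $k$ in $w$. The root $z_j$ corresponds to $\upsilon=\gamma^{1/K}\omega^j$, so
\be
\ell=\gamma^{1/K}\big(1+b_K/\gamma+O(|w|^{2K})\big)\,.
\ee
The condition $\ell=1$ gives $q=-Kb_K$. Integrating by parts,
\be
b_K=\oint\frac{d\upsilon}{2\pi i}\,x\,\upsilon^{K-2}=-\frac1{K-1}\oint\frac{dx}{2\pi i}\,\Pi(x)^{(K-1)/K}\,.
\ee
Hence
\be
q=\frac{g_K}\vartheta\,,\qquad \vartheta=1-\frac1K\,,\qquad \sum_{k\ge0}g_k(w)\,t^k=\prod_{a=1}^n(1-w_at)^{-\vartheta}\,.
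\ee
In particular $q\ne0$, and $c_{N,K}>0$ for $n\ge1$.

The Gaussian $e^{-Q}$ has covariance $\delta_{ab}-1/N$. By Wick's theorem, the average of $|P|^2$ for a holomorphic polynomial $P$ is $\sum_j(-1/N)^j\|\mathcal D^jP\|^2/j!$. Here $\mathcal D=\sum_a\partial_{w_a}$, and the norm is the Fock norm on $\mathbb C^n$. We have $\mathcal DV_n=0$, and the generating function gives $\mathcal Dg_k=(n\vartheta+k-1)\,g_{k-1}$.

Let $c_\square$ and $h_\square$ be the content and hook length of a box. The Cauchy identity and the hook-content formula \cite{Mac} expand $g_k$ in Schur polynomials, which are orthogonal with known norms \cite{CJR}:
\be
g_k=\sum_{\mu\vdash k}s_\mu(w)\prod_{\square\in\mu}\frac{\vartheta+c_\square}{h_\square}\,,\qquad \frac{\|V_ns_\mu\|^2}{\|V_n\|^2}=\prod_{\square\in\mu}(n+c_\square)\,.
\ee
The integral \eqref{eq:cint} is therefore
\be\label{eq:cNK}
c_{N,K}=\frac1{\vartheta^2}\sum_{j=0}^K\frac{(-1)^j}{j!\,N^j}\,\big[(n\vartheta+K-j)_j\big]^2\sum_{\mu\vdash K-j}\ \prod_{\square\in\mu}\frac{(\vartheta+c_\square)^2\,(n+c_\square)}{h_\square^2}\,.
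\ee
Two special cases are
\be\label{eq:cspecial}
c_{K+1,K}=\frac{[(\vartheta)_K]^2}{\vartheta^2\,K!}\Big(\frac K{K+1}\Big)^K\,,\qquad c_{n+3,3}=\frac{n\,(3n^3+15n^2+21n+11)}{9\,(n+3)}\,.
\ee

\section{Examples}\label{app:ex}

We compare our formulas with the data in section 5.1 and appendix C of \cite{BGGIW}, which were obtained there by explicit Gram--Schmidt computations.

\paragraph{Two-point functions.}
Equation \eqref{eq:Af} gives
\be
A(4,3)=\frac{20}{27}\,,\qquad A(5,3)=\frac{140}{243}\,,\qquad A(4,4)=\frac{15}{16}\,,\qquad A(5,5)=\frac{504}{625}\,,
\ee
in agreement with \cite{BGGIW}. From \eqref{eq:cspecial} we get $c_{4,3}=25/18$, so $A(4,3)\,c_{4,3}=250/243$. This is the $1/m$ coefficient found numerically in that paper. The next two values are $c_{5,3}=274/45$ and $c_{5,4}=17787/3200$.

For $K=N$, the summand of \eqref{eq:Sm} is constant on double cosets of $\mathbb Z_N$. For $N=3$ the odd permutations have $\rho_\sigma=0$, so $S_m=3$. For $N=4$ the only further non-zero contribution comes from the 16 elements in the double coset of $(12)$. For $N=5$ it comes from four double cosets of 25 elements, represented by $(12)$, $(13)$, $(123)$ and $(135)$. We find
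\be
\begin{aligned}
N=4:\quad \frac{S_m}4&=1-2^{-4m-4}\,,\\
N=5:\quad \frac{S_m}5&=1-5\Big(\frac{5+\sqrt5}{10}\Big)^{5m+10}-5\Big(\frac{5-\sqrt5}{10}\Big)^{5m+10}+\frac{1+(-1)^m}{5^{5m/2+4}}\,.
\end{aligned}
\ee
These reproduce the functions $f_4(m)$ and $f_5(m)$, which had been checked up to $m=70$ and $m=20$ respectively.

\paragraph{Four-point functions.}
For $N=K=3$, equation \eqref{eq:Wexact} becomes
\be
\cW_\psi=6\,e^{-y}\Big(L_D(y)-\frac{y^D}{D!}\Big)=6\sum_{k\ge0}\frac{(-y)^k}{k!}\,\frac{(k+1)_D-(-k)_D}{D!}\,,\qquad D=3m+3\,.
\ee
This agrees with the $SU(3)$ formula of \cite{BGGIW} at $m_2=0$.

For $N=K=5$, the coefficient of $y^2$ in \eqref{eq:W0} is $10+10D+\frac32D(D-1)$, with $D=5m+10$. The coefficient of $y^2$ in $\cV_5$ is $250$. With $\tau_2=4\pi/\gym^2$, and up to exponentially small terms, the two-loop correlator is
\be
-\frac{225\,\zeta(5)}{\pi^2\tau_2^2}\Big(\frac52\,m^2+\frac{77}6\,m-\frac13\Big)\,.
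\ee
All three coefficients match the $SU(5)$ result of \cite{BGGIW}.

\end{document}
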